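\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Epi}{\operatorname{Epi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ssum}{\mathop{\sum\nolimits^{*}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{A short proof of the moment theorem for random objects in a category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moments of a random object in a category are its expected numbers of epimorphisms to fixed objects. Sawin and Wood proved existence, uniqueness, and robustness for measures with prescribed moments in any diamond category, under a growth condition. We give a short, self-contained proof of their theorem. Uniqueness and robustness follow together from one truncated inclusion-exclusion inequality, and existence follows from one recurrence. Both rest on Weisner's identity for the M\"obius function, and neither needs the classification of complemented modular lattices. As a supplement, we show that the exponent $3$ in the growth condition can be replaced by any positive number, but not by $0$.
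\end{abstract}

\maketitle

\section{Introduction}

The distribution of a random non-negative integer can often be recovered from its factorial moments by inclusion-exclusion. When the resulting series is cut off, the Bonferroni inequalities control the error, and so convergence of the moments forces convergence of the probabilities.

For the random groups and modules that occur in number theory and combinatorics, the factorial moments are replaced by the expected numbers of surjections onto fixed objects (see \cite{Wood}). Sawin and Wood \cite{SW} solved the corresponding moment problem in a large class of categories. Their theorem also constructs a measure when only its moments are known, and it is used in this way in \cite{SW2}. The purpose of this paper is to give a simpler proof of that theorem, in the same generality.

\subsection{Main result}

We recall the setting of \cite{SW}. Let $C$ be a small category. A \emph{quotient} of an object $G$ is an epimorphism $G\to F$, taken up to isomorphism of the target. We usually denote it by $F$. We write $F\le H$ if $G\to F$ factors through $G\to H$, and $[F,H]$ for an interval in this order. An object is \emph{minimal} if it has only one quotient. An epimorphism $G\to F$ is \emph{simple} if $[F,G]$ has exactly two elements.

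A \emph{formation} is a set of isomorphism classes that contains the minimal objects, is closed under passing to quotients, and contains the join of two quotients of any object whenever it contains both. A \emph{level} is the smallest formation containing some finite set of objects.

\begin{definition}\label{D:diamond}
The category $C$ is a \emph{diamond category} if
\begin{enumerate}
\item the quotients of each object form a finite modular lattice;
\item all automorphism groups are finite;
\item for each level $\cL$ and $F\in\cL$, only finitely many elements of $\cL$ have a simple epimorphism to $F$; and
\item up to isomorphism there are at most countably many minimal objects.
\end{enumerate}
\end{definition}

Finite groups, finite rings, and finite modules over a ring are examples \cite[Section 6]{SW}.

For a finite lattice $L$, let $Z(L)$ be the number of $z\in L$ such that
\begin{equation}\label{E:dist}
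z\vee(x\wedge y)=(z\vee x)\wedge(z\vee y)\qquad\text{for all }x,y\in L.
\end{equation}
For an epimorphism $\pi\colon G\to F$, put $Z(\pi)=Z([F,G])$ and $\mu(\pi)=\mu(F,G)$, where $\mu$ is the M\"obius function of the lattice of quotients of $G$. Real numbers $M_G$, indexed by a level $\cL$, are \emph{well-behaved} at $\cL$ if
\begin{equation}\label{E:wb}
\sum_{G\in\cL}\ \sum_{\pi\in\Epi(G,F)}\frac{|\mu(\pi)|}{|\Aut(G)|}\,Z(\pi)^3\,|M_G|<\infty\qquad\text{for all }F\in\cL.
\end{equation}
In this case we set
\[
v_{\cL,F}=\sum_{G\in\cL}\frac{\hat\mu(F,G)}{|\Aut(G)|}M_G,
\qquad\text{where}\qquad
\hat\mu(F,G)=\sum_{\pi\in\Epi(G,F)/\Aut(F)}\mu(\pi).
\]
Measures on a level are taken on the discrete $\sigma$-algebra. The \emph{$G$-moment} of a measure $\nu$ is $M_G(\nu)=\int|\Epi(X,G)|\,d\nu(X)$.

\begin{theorem}[{Sawin and Wood \cite[Theorem 1.6]{SW}}]\label{T:main}
Let $\cL$ be a level of a diamond category, and let $(M_G)_G$ be well-behaved at $\cL$.
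\begin{description}
\item[(Existence)] There is a measure $\nu$ on $\cL$ with $M_G(\nu)=M_G$ for all $G\in\cL$ if and only if $v_{\cL,F}\ge0$ for all $F\in\cL$.
\item[(Uniqueness)] There is at most one such measure, and it satisfies $\nu(\{F\})=v_{\cL,F}$.
\item[(Robustness)] If $\nu^t$ are measures on $\cL$ with $\lim_{t\to\infty}M_G(\nu^t)=M_G$ for all $G\in\cL$, then $\lim_{t\to\infty}\nu^t(\{F\})=v_{\cL,F}$ for all $F\in\cL$.
\end{description}
\end{theorem}

Whether the factor $Z(\pi)^3$ is needed is left open in \cite[Remark 1.9]{SW}. A small addition to our proof settles this.

\begin{theorem}\label{T:exponent}
Theorem~\ref{T:main} remains true if $Z(\pi)^3$ is replaced in \eqref{E:wb} by $Z(\pi)^\epsilon$, for any $\epsilon>0$. For $\epsilon=0$, (Existence) can fail, even when all $M_G$ are non-negative.
\end{theorem}

\subsection{The profinite case}

Write $G^\cL$ for the largest quotient of $G$ lying in $\cL$. The maps $G\mapsto G^\cL$ make the levels into an inverse system, whose limit $\cP$ is the set of \emph{pro-isomorphism classes}. We give $\cP$ the topology and the $\sigma$-algebra generated by the sets $U_{\cL,F}=\{X\mid X^\cL\simeq F\}$. Moments are defined using $|\Epi(X,G)|=|\Epi(X^\cL,G)|$, which is the same for all levels $\cL$ containing $G$. For a minimal object $E$, let $\cP_E$ be the open and closed set of $X$ with minimal quotient $E$.

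\begin{theorem}[{Sawin and Wood \cite[Theorems 1.7 and 1.8]{SW}}]\label{T:pro}
Let $C$ be a diamond category, and let $(M_G)_G$ be well-behaved at every level.
\begin{description}
\item[(Existence)] There is a measure $\nu$ on $\cP$ with moments $M_G$ if and only if $v_{\cL,F}\ge0$ for all levels $\cL$ and all $F\in\cL$.
\item[(Uniqueness)] There is at most one such measure, and it satisfies $\nu(U_{\cL,F})=v_{\cL,F}$.
\item[(Robustness)] Suppose $C$ has countably many isomorphism classes. If $\nu^t$ is a sequence of measures on $\cP$ with $M_G(\nu^t)\to M_G$ for all $G$, then $\nu$ exists and $\nu^t\to\nu$ weakly. That is, $\liminf_t\nu^t(V)\ge\nu(V)$ for every open $V$, and $\nu^t(\cP_E)\to\nu(\cP_E)<\infty$ for every minimal $E$.
\end{description}
\end{theorem}

By the Portmanteau theorem, the last conclusion is convergence against bounded continuous functions on each $\cP_E$, and so on $\cP$ if there are finitely many minimal objects. When there are infinitely many, weak convergence has to be understood on each $\cP_E$ separately, since unit masses at distinct minimal objects have moments tending to $0$.

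For finite groups, $\cP$ is the set of small profinite groups, and Theorem~\ref{T:pro} becomes \cite[Theorem 1.2]{SW}. Such identifications in particular categories are independent of the moment problem, and we do not repeat them.

\subsection{Prior work}

The only proof of Theorem~\ref{T:main} that we know is the original one. There, (Robustness) is reduced to (Uniqueness) by passing to a subsequential limit, and the limit is shown to have the right moments by repeated dominated convergence along radical sequences \cite[Section 4.2]{SW}. The proof of (Existence) filters the level by smaller formations, and compares two families of fourfold sums over morphisms that lie in a formation in a relative sense \cite[Section 4.1]{SW}. Both parts use the classification of finite complemented modular lattices. For abelian groups, Van Peski \cite{VP} rederived the formula in (Uniqueness) from symmetric functions, without treating the other two parts.

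Our proof of (Robustness) is closer to earlier work of Sawin \cite[Lemmas 2.6--2.9]{Sawin} on groups and modules. He works over a fixed object, obtains Bonferroni inequalities for powers of one simple group from $q$-binomial identities, and inducts on the number of simple groups. We use a single inequality valid in every finite modular lattice. Inequalities of this kind for geometric lattices were given by Murty and Naik \cite{MN}.

For (Existence) we keep an essential idea of \cite{SW}, which is to exchange sums one semisimple layer at a time and to use positivity to combine the layers. We also use their inequality \cite[Lemma 3.12(1)]{SW}, which we prove by a direct count. Lemmas~\ref{L:r}, \ref{L:level}, and \ref{L:onto} below correspond to \cite[Lemmas 2.8, 2.9, 5.3 and Corollary 2.13]{SW}. The product formula in Lemma~\ref{L:product} is a form of Stanley's factorization theorem \cite{Stanley}. No result of these papers is assumed.

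\subsection{Strategy of proof}

Weisner's identity says that the numbers $\mu(0,x)$ still sum to zero when $x\vee s$ is prescribed, for any fixed $s\neq0$. Taking $s$ to be an atom shows that the error in truncating the series for $v_{\cL,F}$ is bounded by the last terms retained. Only finitely many moments are involved, so we can let $t\to\infty$ at once. This gives (Robustness) and (Uniqueness).

For (Existence), we fix the object $E$ whose moment is to be checked, and only then choose a filtration. Each $G\to E$ has a canonical chain $E=G_0\le G_1\le\dots\le G_N=G$. The $E$-moment becomes the total mass of a measure on objects over $E$, and we push this measure down the chain. Weisner's identity computes each pushforward, and the last one is a point mass of size $M_E$. Since the chain starts at $E$, no relative notions are needed.

\subsection{Organization of the paper}

Sections~\ref{S:prelim} and \ref{S:estimates} contain the lattice theory, and Section~\ref{S:main} completes the proof of Theorem~\ref{T:main}. Theorems~\ref{T:pro} and \ref{T:exponent} are proved in Sections~\ref{S:pro} and \ref{S:exponent}.

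\section{Preliminaries on lattices and levels}\label{S:prelim}

Throughout, $L$ is a finite modular lattice with least element $0$ and greatest element $1$. We use the following textbook facts \cite[Chapters I and II]{Birkhoff}. The dual of $L$ and the intervals of $L$ are modular. The map $u\mapsto u\vee y$ is an isomorphism $[x\wedge y,x]\to[y,x\vee y]$, called the \emph{diamond isomorphism}. All maximal chains in $[x,y]$ have the same length $\dim[x,y]$, and $\dim x:=\dim[0,x]$ satisfies $\dim(x\vee y)+\dim(x\wedge y)=\dim x+\dim y$.

An \emph{atom} is an element covering $0$, and a \emph{coatom} is an element covered by $1$. The M\"obius function satisfies $\mu(x,x)=1$ and, for $x<y$,
\[
\sum_{u\in[x,y]}\mu(x,u)=\sum_{u\in[x,y]}\mu(u,y)=0.
\]
In particular, $L$ and its dual have the same value of $\mu(0,1)$.

\begin{lemma}[Weisner \cite{Weisner}]\label{L:Weisner}
For $s,y\in L$, we have
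\[
\sum_{x:\ x\wedge s=y}\mu(x,1)=0\quad\text{if }s\ne1,
\qquad\qquad
\sum_{x:\ x\vee s=y}\mu(0,x)=0\quad\text{if }s\ne0.
\]
\end{lemma}

\begin{proof}
The first sum is empty unless $y\le s$. In that case, adding the corresponding sums for all $y'\in[y,s]$ gives $\sum_{x\ge y}\mu(x,1)=0$, so the claim follows by downward induction on $y$. The second statement is dual.
\end{proof}

Given a maximal chain $1=x_0>x_1>\dots>x_n=0$, let $A_i$ be the set of coatoms $c$ with $c\ge x_i$ and $c\not\ge x_{i-1}$, and put $a_i=|A_i|$.

\begin{lemma}\label{L:product}
For every maximal chain, $\mu(0,1)=\prod_i(-a_i)$ and $\sum_{x}|\mu(x,1)|\le\prod_i(1+a_i)$.
\end{lemma}

\begin{proof}
We induct on $n$, the case $n=0$ being clear. Let $p$ be the atom $x_{n-1}$. The solutions of $u\vee p=1$ are $u=1$ and $u\in A_n$. So for $x\not\ge p$, Lemma~\ref{L:Weisner} in $[x,1]$ with $s=x\vee p$ gives
\begin{equation}\label{E:step}
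\mu(x,1)=-\sum_{c\in A_n,\ c\ge x}\mu(x,c).
\end{equation}
For each $c\in A_n$ we have the diamond isomorphism $[0,c]\simeq[p,1]$. Hence $\mu(0,1)=-a_n\mu(p,1)$ and $\sum_{x\not\ge p}|\mu(x,1)|\le a_n\sum_{x\ge p}|\mu(x,1)|$. Now apply the inductive hypothesis to $[p,1]$.
\end{proof}

We call $L$ \emph{semisimple} if $\mu(0,1)\ne0$. The usual descriptions of such lattices follow at once.

\begin{corollary}\label{C:ss}
If $0$ is a meet of coatoms, or $1$ is a join of atoms, then $L$ is semisimple. If $L$ is semisimple, then every element is both a meet of coatoms and a join of atoms, and every interval is semisimple.
\end{corollary}

\begin{proof}
If $0$ is a meet of coatoms, then intersecting them one at a time gives a maximal chain with all $a_i>0$, so $L$ is semisimple. If $L$ is semisimple, then all $a_i>0$ for every maximal chain. Thus whenever $x<y$, some coatom is above $x$ but not above $y$. So every $x$ is a meet of coatoms, and $[x,1]$ is semisimple. The rest follows by duality.
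\end{proof}

For $x\in L$, let $r(x)$ be the meet of $x$ and all the elements that $x$ covers. It depends only on $[0,x]$, and $r(x)<x$ unless $x=0$. For finite groups, $r(G)$ is the quotient of $G$ by its socle. By Corollary~\ref{C:ss}, for $u\le x$,
\begin{equation}\label{E:r}
[u,x]\text{ is semisimple}\iff u\ge r(x).
\end{equation}

\begin{lemma}\label{L:r}
The map $r$ preserves order, and $r(x\vee y)=r(x)\vee r(y)$.
\end{lemma}

\begin{proof}
If $x\le y$, then $[x\wedge r(y),x]\simeq[r(y),x\vee r(y)]$ is semisimple, so $r(x)\le r(y)$. For arbitrary $x,y$, it follows that $u:=r(x)\vee r(y)\le r(x\vee y)$. The interval $[u,u\vee x]\simeq[u\wedge x,x]$ is semisimple by \eqref{E:r}, so $u\vee x$ is a join of atoms of $[u,1]$. The same holds for $u\vee y$, and hence for $x\vee y$. Thus $[u,x\vee y]$ is semisimple and $r(x\vee y)\le u$.
\end{proof}

Now let $\cL$ be a level of a diamond category. If $F$ is a quotient of $G$, then the lattice of quotients of $F$ is the interval $[0,F]$ in that of $G$. The group $\Aut(F)$ acts freely on $\Epi(G,F)$, and its orbits are the quotients of $G$ isomorphic to $F$. In particular, $\Epi(G,F)$ is finite.

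\begin{lemma}\label{L:level}
\begin{enumerate}
\item For $F\in\cL$ and $d\ge0$, only finitely many $G\in\cL$ have an epimorphism to $F$ with $\dim[F,G]\le d$. Consequently $\cL$ is countable.
\item There is an $N$ such that $r^N(G)=0$ for all $G\in\cL$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), factor the epimorphism into simple ones and apply Definition~\ref{D:diamond}(3) repeatedly. Countability follows on taking $F$ minimal. For (2), the objects with $r^N(G)=0$ make up a formation by Lemma~\ref{L:r}, and for large $N$ it contains the finitely many generators of $\cL$.
\end{proof}

We keep track of automorphisms with the usual weighting for counting in a groupoid. For $F\in\cL$, write
\[
\ssum_{G\to F}f:=\sum_{G\in\cL}\frac1{|\Aut(G)|}\sum_{\pi\in\Epi(G,F)}f(\pi).
\]
Given $G\to E$, each element $F\in[E,G]$ comes from exactly $|\Aut(F)|$ factorizations $G\to F\to E$ through a fixed representative of its isomorphism class. So if $f$ depends only on the composite $G\to E$ and on the element $F\in[E,G]$, then
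\begin{equation}\label{E:Fubini}
\ssum_{F\to E}\ \ssum_{G\to F}f=\ssum_{G\to E}\ \sum_{F\in[E,G]}f,
\end{equation}
provided that $f\ge0$ or that one side is finite for $|f|$. In this notation,
\begin{equation}\label{E:dictionary}
|\Aut(F)|\,v_{\cL,F}=\ssum_{G\to F}\mu(F,G)M_G,
\qquad
M_G(\nu)=\ssum_{X\to G}|\Aut(X)|\,\nu(\{X\}).
\end{equation}

\section{Estimates for the M\"obius function}\label{S:estimates}

We need two estimates, the first for (Robustness) and the second for (Existence).

\begin{lemma}\label{L:Bonferroni}
Let $\delta(L)$ be $1$ if $L$ has one element and $0$ otherwise. For every integer $d\ge0$,
\[
\Bigl|\delta(L)-\sum_{\dim x\le d}\mu(0,x)\Bigr|\le\sum_{\dim x=d}|\mu(0,x)|.
\]
\end{lemma}

\begin{proof}
This is clear if $L$ has one element. Otherwise, choose an atom $p$ and group the terms according to $x\vee p$. By Lemma~\ref{L:Weisner}, those with $\dim(x\vee p)\le d$ sum to zero. All remaining terms have $\dim x=d$.
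\end{proof}

\begin{lemma}\label{L:Z}
If $L$ is semisimple, then $\sum_i1/a_i\le3\log Z(L)$ for every maximal chain, and
\[
\sum_{x\in L}|\mu(x,1)|\le Z(L)^3\,|\mu(0,1)|.
\]
\end{lemma}

\begin{proof}
The second claim follows from the first by Lemma~\ref{L:product}, as $1+a_i\le a_ie^{1/a_i}$.

For coatoms $b,c$, write $b\sim c$ if some atom is below neither. This is the classical relation of perspectivity \cite{Birkhoff}. It is symmetric, and it is reflexive by Corollary~\ref{C:ss}. For transitivity, let the atoms $p$ and $q$ witness $b\sim c$ and $c\sim d$. One of them witnesses $b\sim d$ unless $p\le d$ and $q\le b$. In that case $p\vee q$ has dimension $2$, meets $d$ in $p$, and meets $b$ in $q$. It meets $c$ in a third atom, which witnesses $b\sim d$.

Let $\omega$ be the number of equivalence classes. Since $2<3\log2$, it suffices to show that $Z(L)\ge2^\omega$ and $\sum_i1/a_i\le2\omega$.

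Let $U$ be a union of classes and $z$ the meet of its members. If a coatom $b$ is not in $U$, then any atom not below $b$ is below $z$, so $b\not\ge z$. Thus $z$ determines $U$. Next, suppose an atom $p$ is below neither $z$ nor a given element $x$. Choose coatoms $c\in U$ and $b\ge x$ that are not above $p$. Then $b\sim c$, so $b\ge z\vee x$, and therefore $p\not\le z\vee x$. Hence an atom is below $z\vee x$ exactly when it is below $z$ or below $x$. It follows that the two sides of \eqref{E:dist} lie above the same atoms, and so are equal. This gives $Z(L)\ge2^\omega$.

Each $A_i$ is non-empty and lies in a single class, because $x_{i-1}=x_i\vee p$ for some atom $p$, and this atom is below no member of $A_i$. Fix $c\in A_i$. For each $b\in A_1\cup\dots\cup A_{i-1}$ with $b\sim c$, choose an atom $q$ below neither and put $b'=(b\wedge c)\vee q$. This is a coatom above $x_i$, different from $b$ and $c$. Since $x_{i-1}$ is below $b$ but not below $c$, we have
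\[
(b'\wedge c)\vee x_{i-1}=(b\wedge c)\vee x_{i-1}=b.
\]
This shows that $b'$ determines $b$ and that $b'\not\ge x_{i-1}$. So $b\mapsto b'$ is an injection into $A_i\setminus\{c\}$, and $a_i$ exceeds the sum of the earlier $a_j$ from the same class. The $a_i$ from one class are therefore successively at least $1,2,4,\dots$, and their reciprocals sum to at most $2$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

Throughout this section, $\cL$ and $(M_G)_G$ are as in Theorem~\ref{T:main}.

\subsection{Proof of (Uniqueness) and (Robustness)}\label{SS:robust}

We first approximate the measure of a point using finitely many moments.

\begin{proposition}\label{P:truncate}
Let $\nu$ be a measure on $\cL$, let $F\in\cL$, and let $d\ge0$ be an integer. If the moments appearing below are finite, then
\[
\Biggl||\Aut(F)|\,\nu(\{F\})-\ssum_{\substack{G\to F\\ \dim[F,G]\le d}}\mu(F,G)M_G(\nu)\Biggr|
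\le\ssum_{\substack{G\to F\\ \dim[F,G]=d}}|\mu(F,G)|\,M_G(\nu).
\]
\end{proposition}

\begin{proof}
For each epimorphism $X\to F$, apply Lemma~\ref{L:Bonferroni} to $[F,X]$, noting that $\delta([F,X])=1$ exactly for isomorphisms. Multiply by $|\Aut(X)|\,\nu(\{X\})$, apply $\ssum_{X\to F}$, and use \eqref{E:Fubini} and \eqref{E:dictionary}. The sums converge absolutely, since only finitely many $G$ occur by Lemma~\ref{L:level}(1).
\end{proof}

Suppose that $M_G(\nu^t)\to M_G$ for all $G$. For fixed $d$, the proposition involves finitely many moments, so it applies to $\nu^t$ for large $t$ and gives
\[
|\Aut(F)|\,\limsup_{t\to\infty}\bigl|\nu^t(\{F\})-v_{\cL,F}\bigr|
\le\ssum_{\substack{G\to F\\ \dim[F,G]\ge d}}|\mu(F,G)M_G|.
\]
The right side is the tail of a convergent series, and letting $d\to\infty$ proves (Robustness). Since $\cL$ is countable, the case of a constant sequence gives (Uniqueness) and the ``only if'' part of (Existence). So far we have not used the factor $Z(\pi)^3$.

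\subsection{Proof of (Existence)}\label{SS:exist}

Fix $E\in\cL$, and let $N$ be as in Lemma~\ref{L:level}(2). Given an epimorphism $G\to E$ with $G\in\cL$, let $G_k$ be the join of all quotients $x$ of $G$ with $r^k(x)\le E$. By Lemma~\ref{L:r}, we have $x\le G_k$ if and only if $r^k(x)\le E$. Therefore
\begin{equation}\label{E:chain}
E=G_0\le G_1\le\dots\le G_N=G,\qquad r(G_{k+1})\le G_k,\qquad F_k=F\wedge G_k
\end{equation}
for all $F\in[E,G]$. For an epimorphism $H\to E$ with $H\in\cL$, define
\[
w_k(H)=\ssum_{\substack{G\to H\\ G_k=G}}\mu(H,G)M_G.
\]
Here and below, an object mapping to $H$ is mapped to $E$ by composition. At one end, $w_N(H)=|\Aut(H)|\,v_{\cL,H}$. At the other, $w_0(H)$ is $M_E$ if $H\to E$ is an isomorphism and is $0$ otherwise.

\begin{proposition}\label{P:recurrence}
For every $H\to E$ and $0\le k<N$,
\[
w_k(H)=\ssum_{\substack{F\to H\\ F_k=H}}w_{k+1}(F).
\]
\end{proposition}

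\begin{proof}
By \eqref{E:Fubini} and \eqref{E:chain}, the right side equals
\begin{equation}\label{E:double}
\ssum_{\substack{G\to H\\ G_{k+1}=G}}M_G\sum_{\substack{F\in[H,G]\\ F\wedge G_k=H}}\mu(F,G),
\end{equation}
provided this double sum converges absolutely. In a non-zero term we have $F\ge r(G)$ by \eqref{E:r} and $G_k\ge r(G)$ by \eqref{E:chain}. So $H=F\wedge G_k\ge r(G)$, and $[H,G]$ is semisimple. Lemma~\ref{L:Z} then bounds the sum of the absolute values by
\[
\ssum_{G\to H}Z([H,G])^3\,|\mu(H,G)M_G|,
\]
which is finite by \eqref{E:wb}. The inner sum in \eqref{E:double} is $\mu(H,G)$ if $G_k=G$, and it vanishes otherwise by Lemma~\ref{L:Weisner}. So \eqref{E:double} equals $w_k(H)$.
\end{proof}

Now suppose that all $v_{\cL,F}\ge0$. Then $w_N\ge0$, and Proposition~\ref{P:recurrence} shows by downward induction that every $w_k\ge0$. We may therefore sum the proposition over $H\to E$ and apply \eqref{E:Fubini}. For each $F\to E$, exactly one $H\in[E,F]$ equals $F_k$, so
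\[
\ssum_{H\to E}w_k(H)=\ssum_{F\to E}w_{k+1}(F).
\]
Combining these equalities for $0\le k<N$ gives
\[
M_E=\ssum_{H\to E}w_0(H)=\ssum_{F\to E}w_N(F)=\sum_{F\in\cL}|\Epi(F,E)|\,v_{\cL,F}.
\]
As $E$ was arbitrary, the measure $\nu(\{F\})=v_{\cL,F}$ has the required moments. This completes the proof of Theorem~\ref{T:main}.\qed

\section{The measure on pro-isomorphism classes}\label{S:pro}

We use two standard extension theorems (see \cite{Kallenberg}). By Kolmogorov's, compatible finite measures on an inverse sequence of countable sets come from a measure on the inverse limit. By Carath\'eodory's, a $\sigma$-finite premeasure on an algebra extends uniquely to the $\sigma$-algebra it generates. Since there may be uncountably many levels, we also check Bochner's condition of sequential maximality \cite{Bochner}.

\begin{lemma}\label{L:onto}
For levels $\cL_1\subset\cL_2\subset\cdots$, the map $\cP\to\varprojlim_i\cL_i$ is surjective.
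\end{lemma}

\begin{proof}
Let $(G(i))_i$ be in the inverse limit. It suffices to show that, for each level $\cL$, the class of $H(i)=G(i)^\cL$ is eventually constant, since the eventual values then define a preimage in $\cP$. As $H(i)$ is a quotient of $H(i+1)$, we need only bound $\dim H(i)$.

For each object $K$, the number $|\Epi(H(i),K)|\le|\Epi(G(i),K)|$ is bounded in $i$. Indeed, the right side is zero if $K$ lies in no $\cL_j$, and is constant for $i\ge j$ if $K\in\cL_j$.

The $H(i)$ have a common minimal quotient $E$. Form the chains \eqref{E:chain} over $E$. We show by induction on $k$ that $\dim H(i)_k$ is bounded in $i$, the case $k=0$ being clear. If this holds for $k$, then the quotients of $H(i)$ covering $H(i)_k$ lie in a fixed finite set of isomorphism classes, by Lemma~\ref{L:level}(1). So their number is bounded. Since $[H(i)_k,H(i)_{k+1}]$ is semisimple, its dimension is at most this number. The case $k=N$ proves the lemma.
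\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pro}]
Any two levels lie in a third, so the preimages in $\cP$ of subsets of levels form an algebra $\mathcal A$, which generates the $\sigma$-algebra. Pushing a measure forward to $\cL$ preserves its $G$-moment for $G\in\cL$. So if $\nu$ has moments $M_G$, Theorem~\ref{T:main} gives $\nu(U_{\cL,F})=v_{\cL,F}$. Thus $\nu$ is determined and $\sigma$-finite on $\mathcal A$. This proves (Uniqueness) and the ``only if'' part of (Existence).

Conversely, suppose all $v_{\cL,F}\ge0$. Theorem~\ref{T:main} gives measures $\nu_\cL$, which are compatible by uniqueness and so define a finitely additive function on $\mathcal A$. Any countable family in $\mathcal A$ is pulled back from some $Y=\varprojlim_i\cL_i$ as in Lemma~\ref{L:onto}. Over each minimal object $E$, the $\nu_{\cL_i}$ have finite mass $M_E/|\Aut(E)|$. Applying Kolmogorov's theorem for each $E$, we obtain a measure on $Y$ inducing all the $\nu_{\cL_i}$. Since $\cP\to Y$ is surjective, a countable disjoint decomposition within our family comes from one in $Y$. So our function is countably additive, and Carath\'eodory's theorem gives $\nu$.

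For (Robustness), Theorem~\ref{T:main} gives $\nu^t(U_{\cL,F})\to v_{\cL,F}$. Hence $v_{\cL,F}\ge0$ and $\nu$ exists. Taking $\cL$ to be the level of minimal objects gives $\nu^t(\cP_E)\to\nu(\cP_E)$. There are now countably many levels, so we can choose a cofinal chain $\cL_1\subset\cL_2\subset\cdots$. Given an open set $V$, take for each $X\in V$ the first set $U_{\cL_i,X^{\cL_i}}$ contained in $V$. These sets form a countable partition of $V$, so Fatou's lemma gives $\liminf_t\nu^t(V)\ge\nu(V)$.
\end{proof}

\section{The exponent in the growth condition}\label{S:exponent}

In this section we prove Theorem~\ref{T:exponent}. Nothing above depends on it.

\subsection{Positive exponents}

We begin by refining Lemma~\ref{L:product}, keeping its notation.

\begin{lemma}\label{L:poly}
For $s=x_m$, we have
\[
P_{L,s}(z):=\sum_{x\wedge s=0}\mu(x,1)z^{\dim x}=\prod_{i\le m}(z-a_i)\prod_{i>m}(-a_i).
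\]
\end{lemma}

\begin{proof}
We again induct on $n$, with $p=x_{n-1}$. For $c\in A_n$, the isomorphism $[0,c]\simeq[p,1]$ takes $s\wedge c$ to $s\vee p$, since either $s\ge p$ or $s=0$. So by \eqref{E:step}, the terms with $x\not\ge p$ contribute $-a_nP_{[p,1],s\vee p}(z)$. If $m<n$ there are no other terms. If $m=n$, the terms with $x\ge p$ contribute $zP_{[p,1],p}(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exponent} for $\epsilon>0$]
Only Proposition~\ref{P:recurrence} used the factor $Z(\pi)^3$. We need it when $w_N\ge0$, so by downward induction we may assume $w_{k+1}\ge0$ while proving it. We may also assume $H_k=H$, as otherwise both sides vanish. Then $H\le G_k$ for every $G\to H$. Put
\[
f(z)=\ssum_{\substack{F\to H\\ F_k=H}}w_{k+1}(F)z^{\dim[H,F]},
\qquad
g(z)=\ssum_{\substack{G\to H\\ G_{k+1}=G,\ r(G)\le H}}M_G\,P_G(z),
\]
where $P_G=P_{[H,G],G_k}$. By Lemma~\ref{L:level}(1), $f$ is a power series with finite non-negative coefficients. Choosing a maximal chain of $[H,G]$ through $G_k$, we have
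\[
P_G(z)=\mu(H,G)\prod_{i\le\dim[G_k,G]}(1-z/a_i).
\]

Let $\Omega\subset\mathbb C$ be the open $\epsilon/3$-neighborhood of the segment from $0$ to $1$. On $\Omega$ we have $|1-z/a_i|\le1+\epsilon/(3a_i)$, so Lemma~\ref{L:Z} gives $|P_G(z)|\le|\mu(H,G)|\,Z([H,G])^\epsilon$. Hence $g$ is holomorphic on $\Omega$, and the product formula shows that $g(1)=w_k(H)$.

By Lemma~\ref{L:product}, the sign of $\mu(F,G)$ alternates with $\dim F$. So the absolute values of the terms defining $P_G(z)$ sum to $|P_G(-|z|)|$. For $|z|<\epsilon/3$, the rearrangement \eqref{E:double} with the factor $z^{\dim[H,F]}$ inserted is therefore absolutely convergent, and it gives $f(z)=g(z)$.

Let $R>0$ be the radius of convergence of $f$. Then $f=g$ on the convex set $\Omega\cap\{|z|<R\}$. Pringsheim's theorem \cite[Theorem IV.6]{FS} says that a power series with non-negative coefficients and finite radius of convergence $R$ has no analytic continuation to a neighborhood of the point $R$. So $R>1$, and $f(1)=g(1)$ is the desired identity.
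\end{proof}

\subsection{The exponent zero}

The following example, built in the manner of Borel's lemma on Taylor series, completes the proof of Theorem~\ref{T:exponent}.

\begin{example}
Let $C$ be the opposite of the category of the finite sets $[n]=\{1,\dots,n\}$, for $n\ge0$. Quotients are subsets, so $C$ is a diamond category, and the level $\cL$ generated by $[1]$ contains every object. For $g=\sum_nc_nz^n$, put $\|g\|_j=\sum_n|c_n|(n+1)^j$ and $M_{[n]}=n!\,c_n$. If every $\|g\|_j$ is finite, then \eqref{E:wb} holds with exponent $0$, and
\[
m!\,v_{\cL,[m]}=\sum_{n\ge m}(-1)^{n-m}\frac{n!}{(n-m)!}\,c_n=g^{(m)}(-1).
\]

We construct polynomials $g_k$, with non-negative coefficients and divisible by $(1+z)^{k+1}$, starting from $g_0=1+z$. Given $g_{k-1}=b(1+z)^k+O((1+z)^{k+1})$, set
\[
g_k=g_{k-1}+|b|\,q^{-k}z^e(1+z^q)^k,
\]
where $q$ is a positive odd integer and $e\in\{0,1\}$ satisfies $(-1)^e|b|=-b$. The added term is $-b(1+z)^k+O((1+z)^{k+1})$, as required. We take $q$ so large that
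\[
\|g_k-g_{k-1}\|_{k-1}\le|b|\,(2/q)^k(qk+2)^{k-1}\le2^{-k}.
\]
Then the $g_k$ converge in every norm $\|\cdot\|_j$ to a series $g$ with all $c_n\ge0$ and $c_0\ge1$, and with $g^{(m)}(-1)=0$ for all $m$. Thus every $v_{\cL,[m]}$ is zero. By Section~\ref{SS:robust}, a measure with moments $M_{[n]}$ would have to be zero, whereas $M_{[0]}\ge1$.
\end{example}

\begin{thebibliography}{Woo23}

\bibitem[Bir67]{Birkhoff} G. Birkhoff, \emph{Lattice Theory}, third edition, American Mathematical Society, 1967.

\bibitem[Boc55]{Bochner} S. Bochner, \emph{Harmonic Analysis and the Theory of Probability}, University of California Press, 1955.

\bibitem[FS09]{FS} P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem[Kal02]{Kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, second edition, Springer, 2002.

\bibitem[MN25]{MN} M. R. Murty and S. Naik, Brun's inequality for a geometric lattice, arXiv:2510.07046.

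\bibitem[Saw20]{Sawin} W. Sawin, Identifying measures on non-abelian groups and modules by their moments via reduction to a local problem, arXiv:2006.04934.

\bibitem[SW22]{SW} W. Sawin and M. M. Wood, The moment problem for random objects in a category, arXiv:2210.06279.

\bibitem[SW26]{SW2} W. Sawin and M. M. Wood, Distributions of unramified extensions of global fields, arXiv:2602.21032.

\bibitem[Sta72]{Stanley} R. P. Stanley, Supersolvable lattices, \emph{Algebra Universalis} 2 (1972), 197--217.

\bibitem[VP24]{VP} R. Van Peski, Symmetric functions and the explicit moment problem for abelian groups, arXiv:2402.16625.

\bibitem[Wei35]{Weisner} L. Weisner, Abstract theory of inversion of finite series, \emph{Trans. Amer. Math. Soc.} 38 (1935), 474--484.

\bibitem[Woo23]{Wood} M. M. Wood, Probability theory for random groups arising in number theory, \emph{Proc. Int. Cong. Math. 2022}, Vol. 6, 4476--4508; arXiv:2301.09687.

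\end{thebibliography}

\end{document}
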